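# A short proof of the Navier wall law at a randomly rough boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gérard-Varet proved that, in a plane channel with random roughness of size $\varepsilon$ and finite range of dependence, the Navier wall law approximates the steady Navier–Stokes flow with root-mean-square error $O(\varepsilon^{3/2}|\ln\varepsilon|^{1/2})$. We give a short, self-contained proof that uses no Green function of the rough domain, no regularity theory and no central limit theorem. It rests on an exact energy identity for the planar Stokes operator with a harmonic weight. The proof needs only continuity of the wall, and it gives Gaussian tails for the error.

## 1. Introduction

### The problem

Let $\omega:\mathbb R\to[-1,0]$ be a random continuous function whose law is invariant under translations. Events are those generated by the variables $\omega(s)$. We assume a finite range of dependence $\kappa>0$:

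**(H)** The $\sigma$-fields $\sigma(\omega(s):s\le a)$ and $\sigma(\omega(s):s\ge b)$ are independent whenever $b-a\ge\kappa$.

In the channel $\Omega^\varepsilon=\{\varepsilon\omega(x_1/\varepsilon)<x_2<1\}$, consider
$$
-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega^\varepsilon}=0,\qquad \int u_1\,dx_2=\phi. \tag{1}
$$
The Navier wall law replaces the rough wall by the conditions $u_1=\varepsilon\alpha\,\partial_2u_1$ and $u_2=0$ on $\{x_2=0\}$. The resulting flow in $\mathbb R\times(0,1)$ is
$$
u^N=6\phi\,(1-x_2)\Big(x_2+\frac{\varepsilon\alpha}{1+4\varepsilon\alpha}(1-3x_2)\Big)e_1. \tag{2}
$$

### Previous results

For periodic roughness, Jäger and Mikelić [JM] proved that the $L^2$ error of the wall law is $O(\varepsilon^{3/2})$.

For uniformly Lipschitz $\omega$ with values in $(-1,0)$, and small $\phi$ and $\varepsilon$, Basson and Gérard-Varet [BG] proved that (1) has a unique solution in $H^1_{\rm uloc}$. They also proved that, if $\omega$ is stationary and ergodic, then for a suitable constant $\alpha$ the root-mean-square error is $o(\varepsilon)$. An almost sure version is in [DG].

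The main theorem of Gérard-Varet [G, Theorem 3] improves this to $O(\varepsilon^{3/2}|\ln\varepsilon|^{1/2})$, assuming (H) and a uniform Hölder bound on $\omega''$. Its proof has five stages:

1. uniform boundary Hölder estimates, by the Avellaneda–Lin compactness method;
2. pointwise bounds for the Green function of the rough half-plane;
3. decay of correlations for the boundary layer;
4. a central limit theorem for dependent variables;
5. the correctors and energy estimates of [BG].

Later work constructed the boundary layer without randomness. Gérard-Varet and Masmoudi [GM] did so for Lipschitz walls, by domain decomposition. Higaki, Prange and Zhuge [HPZ] did so for John domains, by large-scale Lipschitz estimates and Green functions.

Higaki, Lu and Zhuge [HLZ] obtained the rate $\varepsilon^{3/2}$ in three-dimensional pipes, with exponential or Gaussian tails, under a spectral gap or logarithmic Sobolev inequality. Their proof uses Saint-Venant estimates, large-scale regularity and Green function bounds. They ask whether the stochastic integrability in [G] can be improved under finite range of dependence.

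### The result

**Theorem 1.** *There are absolute constants $\phi_0,\varepsilon_0>0$ with the following property. Let $\omega$ be stationary and continuous, and satisfy* (H). *Let $\alpha$ be the constant defined in* (10) *below. For $0<\phi<\phi_0$ and $0<\varepsilon<\varepsilon_0$, problem* (1) *has a solution $u^\varepsilon\in H^1_{\rm uloc}$, measurable in $\omega$, such that for every $r\ge2$,*
$$
\sup_{t\in\mathbb R}\Big(\mathbb E\,\|u^\varepsilon-u^N\|^r_{L^2((t-1,t+1)\times(0,1))}\Big)^{1/r}\le C_\kappa\sqrt r\;\phi\,\varepsilon^{3/2}|\ln\varepsilon|^{1/2}.
$$

The case $r=2$ contains [G, Theorem 3]. Indeed, under the hypotheses of [G], our $u^\varepsilon$ is the unique solution of [BG]. Our $\alpha$ is also theirs, since by (2) at most one constant can give an error $o(\varepsilon)$. This identification is our only use of [BG].

### What is new

The main contribution is the proof. The regularity theory and the Green function bounds are replaced by one integration by parts (Lemma 2), which gives a weighted estimate in every open subset of a half-plane. This one estimate constructs the boundary layer, bounds its sensitivity to the wall, constructs $u^\varepsilon$, and controls the final error.

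The statement also improves on [G] in two ways. The smoothness hypothesis on the wall is removed. And the factor $\sqrt r$ means that the error has Gaussian tails, which answers the question of [HLZ] for plane channels. The method is two-dimensional. We neither use nor reprove the central limit theorem of [G].

Besides basic Hilbert space theory and the Fourier transform, we use only the classical inequalities of Poincaré, Hardy, Korn, Ladyzhenskaya and Azuma. Korn's and Ladyzhenskaya's are needed only on rectangles.

Several ideas are borrowed.

- Weighted positivity for $\Delta^2$ in arbitrary domains goes back to Maz'ya [M], with power weights; see also [S]. We are not aware of an earlier use of Lemma 2.
- Lemma 4 is the Céa–Aubin–Nitsche argument from finite elements.
- Lemma 5 is a form of the bounded differences inequality for $m$-dependent variables; compare [P].
- Combining sensitivity with concentration is standard in stochastic homogenization [GO], and is used for wall laws in [HLZ].
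- The ansatz (14) is a variant of the usual boundary layer expansion [JM, BG].

### Notation

Constants $C$ are absolute, and subscripts show any dependence. Put
$$
\operatorname{curl}\varphi=(\partial_2\varphi,-\partial_1\varphi),\qquad [\varphi]=|\varphi|+|\nabla\varphi|+|\nabla^2\varphi|,\qquad a(\psi,\varphi)=\int\nabla^2\psi:\nabla^2\varphi .
$$
For $\psi\in H^2_{\rm loc}$ and $\varphi\in C_c^\infty$, we also have $a(\psi,\varphi)=\int\Delta\psi\,\Delta\varphi$.

Let $U=\{y_2>-1\}$, $L=\mathbb R\times(-1,1)$ and $Q_j=(j,j+1)\times(-1,1)$. With $m(s)=(1+s^2)^{-1}$, set
$$
\|f\|_t^2=\int_L m(y_1-t)|f(y)|^2\,dy,\qquad \|f\|=\|f\|_0,\qquad \|f\|_{\rm ul}=\sup_t\|f\|_t .
$$
The last norm is equivalent to $\sup_j\|f\|_{L^2(Q_j)}$. Inside an integral, $m$ alone means $m$ evaluated at the horizontal variable.

## 2. The weighted energy estimate

Write $\partial=\partial_1-i\partial_2$ and $\bar\partial=\partial_1+i\partial_2$, so that $\partial\bar\partial=\Delta$. For real $\varphi$ and $z=\operatorname{curl}\varphi$,
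$$
|\partial^2\varphi|^2=(\partial_1^2\varphi-\partial_2^2\varphi)^2+4(\partial_1\partial_2\varphi)^2=\tfrac12|\nabla z+\nabla z^T|^2. \tag{3}
$$

**Lemma 2.** *If $\rho$ is harmonic in $U$ and $\varphi\in C_c^\infty(U)$ is real, then*
$$
a(\varphi,\rho\varphi)=\int\rho\,|\partial^2\varphi|^2 .
$$

*Proof.* Integrating by parts,
$$
a(\varphi,\rho\varphi)=\int\partial^2\varphi\;\bar\partial^2(\rho\varphi)=\int\rho\,|\partial^2\varphi|^2+\int\partial^2\varphi\,\big(2\,\bar\partial\rho\,\bar\partial\varphi+\varphi\,\bar\partial^2\rho\big).
$$
In the last integral, move one $\partial$ onto the bracket. Since $\partial\bar\partial\rho=0$, that integral becomes
$$
-\int\partial\varphi\,\big(2\,\bar\partial\rho\;\bar\partial\partial\varphi+\partial\varphi\;\bar\partial^2\rho\big)=-\int\bar\partial\big((\partial\varphi)^2\,\bar\partial\rho\big)=0.\qquad\square
$$

From now on, $\rho$ is the positive harmonic function
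$$
\rho(y)=\frac{y_2+2}{y_1^2+(y_2+2)^2}.
$$
It satisfies $|\nabla^j\rho|\le C|y+2e_2|^{-1-j}$ for $j\le2$. In particular,
$$
[\rho\varphi]\le C\,m(y_1)\,[\varphi]\quad\text{on }L. \tag{4}
$$

Let $H\ge1$, $R=(j,j+1)\times(-1,H)$ and $\varphi\in C_c^\infty(U)$. Both $\varphi$ and $\operatorname{curl}\varphi$ vanish on the bottom side of $R$. So (3) and the inequalities of Korn and Poincaré give $\int_R[\varphi]^2\le C_H\int_R|\partial^2\varphi|^2$. Moreover, $\sup_Rm\le C_H\inf_R\rho$. Summing over $j$ and using Lemma 2, we get
$$
\int_{y_2<H}m\,[\varphi]^2\le C_H\,a(\varphi,\rho\varphi). \tag{5}
$$

Now let $D\subset U$ be any open set. We use two spaces of stream functions, all extended by zero outside $D$.

- $V(D)$ is the Hilbert completion of $C_c^\infty(D)$ for the inner product $a$.
- $W(D)$ is the closure of $C_c^\infty(D)$ for the family of seminorms $(\int_{y_2<H}m[\varphi]^2)^{1/2}$, $H\ge1$.

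Poincaré's inequality in $y_2$ gives $V(D)\subset W(D)\subset H^2_{\rm loc}(\mathbb R^2)$. For a matrix field $F\in L^2(L)$, the Riesz theorem defines $T_DF\in V(D)$ by
$$
a(T_DF,\varphi)=\int_LF:\nabla^2\varphi\qquad\text{for all }\varphi\in V(D). \tag{6}
$$
This is the no-slip Stokes problem, written for the stream function.

**Proposition 3.**

(a) *$T_D$ extends to a continuous linear map from $\{F:\|F\|<\infty\}$ to $W(D)$. The extension satisfies* (6) *for $\varphi\in C_c^\infty(D)$, commutes with horizontal translations of the pair $(D,F)$, and obeys*
$$
\big\|[T_DF]\big\|_t\le C\|F\|_t\qquad\text{for all }t\in\mathbb R. \tag{7}
$$

(b) *Suppose that $D\subset L$, $\chi\in W(D)$, and $|a(\chi,\varphi)|\le\int_Lf\,[\varphi]$ for all $\varphi\in C_c^\infty(D)$. Then $\|[\chi]\|\le C\|f\|$.*

*Proof.* (a) In $U$ we have $|\nabla^j\rho|\le C(y_2+1)^{-j}$. By Hardy's inequality in $y_2$, multiplication by $\rho$ is therefore bounded on $V(D)$, and (5) extends to $V(D)$. For $F\in L^2(L)$ and $\psi=T_DF$, take $\varphi=\rho\psi$ in (6). By (4) and (5),
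$$
a(\psi,\rho\psi)\le C\|F\|\,\|[\psi]\|\le C\|F\|\,a(\psi,\rho\psi)^{1/2}.
$$
Hence $\int_{y_2<H}m[\psi]^2\le C_H\|F\|^2$ for every $H\ge1$. The assertions follow by density and translation.

(b) Take $\chi_n\in C_c^\infty(D)$ with $\|[\chi_n-\chi]\|\to0$. By (5) and (4),
$$
\|[\chi_n]\|^2\le C\,a(\chi_n,\rho\chi_n)\le C\int_L\big(f+|\nabla^2(\chi_n-\chi)|\big)[\rho\chi_n]\le C\big(\|f\|+o(1)\big)\|[\chi_n]\|.\qquad\square
$$

## 3. Sensitivity and concentration

For $k\in\mathbb Z$, put
$$
I_k=[k-1,k+\kappa],\qquad D_k=D\setminus\big(I_k\times[-1,0]\big).
$$
Thus $D_k$ is obtained from $D$ by filling in the roughness over $I_k$.

**Lemma 4.** *If $\|F\|<\infty$ and $\int_L|G|^2/m<\infty$, then*
$$
\Big|\int_LG:\nabla^2(T_DF-T_{D_k}F)\Big|\le C_\kappa\|F\|_k\|G\|_k .
$$

*Proof.* By (7) and density, we may assume $F\in L^2(L)$. Put $E=T_D-T_{D_k}$. By (6), $T_{D_k}F$ is the orthogonal projection of $T_DF$ onto $V(D_k)$. Thus $EF\perp V(D_k)$, and
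$$
\int_LG:\nabla^2EF=a(T_DG,EF)=a(EG,EF).
$$
Choose a smooth cutoff $\eta$, equal to $1$ near $I_k\times[-1,0]$ and supported in $(k-2,k+\kappa+1)\times(-2,1)$, with $[\eta]\le C$. Then $(1-\eta)T_DF\in V(D_k)$. Since the projection minimizes distance, (7) gives
$$
\|\nabla^2EF\|_{L^2}\le\|\nabla^2(\eta\,T_DF)\|_{L^2}\le C_\kappa\|[T_DF]\|_k\le C_\kappa\|F\|_k .
$$
The same bound holds for $G$, and Cauchy–Schwarz finishes the proof. $\square$

**Lemma 5.** *Assume* (H). *Let $X$ be a bounded random variable. Suppose that for each $k\in\mathbb Z$ there are a constant $c_k$ and a variable $X_k$, measurable for $\sigma(\omega(s):s\notin I_k)$, with $|X-X_k|\le c_k$. Then for $r\ge2$,*
$$
\big(\mathbb E|X-\mathbb EX|^r\big)^{2/r}\le Cr\sum_kc_k^2 .
$$

*Proof.* Let $\mathcal F_k=\sigma(\omega(s):s\le k)$, $\mathcal G_k=\sigma(\omega(s):s\ge k+\kappa)$ and $M_k=\mathbb E[X|\mathcal F_k]$. The variable $X_k$ is measurable for $\mathcal F_{k-1}\vee\mathcal G_k$, and $\mathcal G_k$ is independent of $\mathcal F_k$. Hence
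$$
\mathbb E[X_k|\mathcal F_k]=\mathbb E[X_k|\mathcal F_{k-1}].
$$
Indeed, for a product $YZ$ of bounded variables measurable for $\mathcal F_{k-1}$ and $\mathcal G_k$ respectively, both sides equal $Y\,\mathbb EZ$. The general case follows by linearity and density. Consequently $|M_k-M_{k-1}|\le2c_k$, and Azuma's inequality gives
$$
\mathbb P\big(|M_n-M_{-n}|>\lambda\big)\le2\exp\Big(-\frac{\lambda^2}{8\sum_kc_k^2}\Big).
$$
Finally, $M_n-M_{-n}\to X-\mathbb EX$ in $L^2$. This is clear from (H) for variables that depend on $\omega$ only in a bounded interval, and these are dense in $L^2$. So $X-\mathbb EX$ has the same tail bound, which gives the moment bound. $\square$

## 4. The boundary layer

Let $D=\{y_2>\omega(y_1)\}$, and define
$$
F_*=\mathbf 1_{\{y_2<0\}}\,e_2\otimes e_2,\qquad \psi=T_DF_*,\qquad w=\operatorname{curl}\psi. \tag{8}
$$
Thus $w$ is the Stokes flow driven by a unit tangential force on $\{y_2=0\}$. Since $\|F_*\|_t^2=\pi$ for all $t$, (7) gives the deterministic bound
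$$
\|[\psi]\|_{\rm ul}\le C. \tag{9}
$$

**Measurability.** For each finite union $O\subset U$ of rational open rectangles, choose a countable $a$-dense subset of $C_c^\infty(O)$. List all these functions as $\varphi_1,\varphi_2,\dots$. For $F\in L^2(L)$, $T_DF$ is the limit of the Galerkin solutions of (6) in the spaces
$$
\operatorname{span}\{\varphi_i:i\le n,\ \operatorname{supp}\varphi_i\subset D\}.
$$
Each of these spaces is determined by finitely many events $\{\operatorname{supp}\varphi_i\subset D\}$, and these events are measurable because $\omega$ is continuous. Thus $T_DF$ is measurable whenever $F$ is. By truncation, this extends to $\|F\|<\infty$. The same argument applies to $\Omega^\varepsilon$, and it shows that $T_{D_k}F_*$ is measurable for $\sigma(\omega(s):s\notin I_k)$.

**The slip constant.** By stationarity and Proposition 3(a), $\mathbb E\psi$ depends only on $y_2$. Hence $\mathbb E\,w(\cdot,0)=\alpha e_1$, where
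$$
\alpha=\mathbb E\int_0^1w_1(t,0)\,dt. \tag{10}
$$
By (9), $|\alpha|\le C$.

**Proposition 6.** *For all $y$ with $y_2>0$ and all $r\ge2$,*
$$
\big(\mathbb E|w(y)-\alpha e_1|^r\big)^{2/r}\le\frac{C_\kappa\,r}{y_2}.
$$

*Proof.* We first check the classical Poisson formula for the flat half-plane:
$$
w(y)=\int_{\mathbb R}P(y_1-t,y_2)\,w(t,0)\,dt,\qquad P(y)=\frac{2y_2}{\pi|y|^4}\,y\otimes y. \tag{11}
$$
The function $\psi_n=T_D(\mathbf 1_{\{|y_1|<n\}}F_*)$ lies in $V(D)$ and is biharmonic in $\{y_2>0\}$. Since its energy is finite, its Fourier transform in $y_1$ has the form $(A(\tau)+B(\tau)y_2)e^{-|\tau|y_2}$ there. For $w_n=\operatorname{curl}\psi_n$, this gives
$$
\widehat w_n(\tau,y_2)=e^{-|\tau|y_2}\begin{pmatrix}1-|\tau|y_2&-i\tau y_2\\-i\tau y_2&1+|\tau|y_2\end{pmatrix}\widehat w_n(\tau,0).
$$
The multiplier is $\widehat P(\tau,y_2)$, so (11) holds for $w_n$. By Proposition 3(a), $w_n\to w$ locally in $L^2$, and $w_n(\cdot,0)\to w(\cdot,0)$ in $L^2(m\,dt)$. Since $|P(y_1-t,y_2)|\le C_y\,m(t)$, formula (11) follows.

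As $\int P(t,y_2)\,dt=\widehat P(0,y_2)$ is the identity matrix, (11) gives $\mathbb Ew(y)=\alpha e_1$.

Now insert $w(t,0)=\int_{-1}^0\partial_2w(t,s)\,ds$ in (11). Each component of $w(y)$ takes the form
$$
X=\int_LG:\nabla^2T_DF_*,\qquad |G(t,s)|\le\frac{Cy_2}{(y_1-t)^2+y_2^2},
$$
with $G$ deterministic. In particular, $\int_L|G|^2/m<\infty$, so $X$ is bounded by (9). Also $\int_L|G|^2\le C/y_2$.

Put $X_k=\int_LG:\nabla^2T_{D_k}F_*$. Lemma 4 gives $|X-X_k|\le C_\kappa\|G\|_k$, and
$$
\sum_k\|G\|_k^2\le C\int_L|G|^2\le\frac C{y_2}.
$$
Lemma 5 completes the proof. $\square$

## 5. Proof of Theorem 1

Choose $\varepsilon_0\le1/4$ so that $\varepsilon_0|\alpha|\le1/8$. This choice can be made absolute, because $|\alpha|\le C$. The estimates in Steps 1–4 hold for each fixed $\omega$.

### Step 1. The solution

On $L$, let $\Psi^0=\phi(3x_2^2-2x_2^3)\mathbf 1_{\{x_2>0\}}$ be the stream function of the Poiseuille flow. Put $N(u)=(-u_2,u_1)\otimes u$. We seek $u=\operatorname{curl}\Psi$ with $\Psi-\Psi^0\in W(\Omega^\varepsilon)$ and
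$$
a(\Psi,\varphi)=\int N(u):\nabla^2\varphi\qquad\text{for all }\varphi\in C_c^\infty(\Omega^\varepsilon). \tag{12}
$$
Such a field $u$ is divergence free, vanishes on both walls and has flux $\phi$. Every divergence-free test field in $\Omega^\varepsilon$ is of the form $\operatorname{curl}\varphi$, so (12) is the weak form of (1).

Consider the map
$$
\zeta\mapsto T_{\Omega^\varepsilon}\big(N(\operatorname{curl}(\Psi^0+\zeta))-\nabla^2\Psi^0\big)
$$
on the ball $\{\zeta\in W(\Omega^\varepsilon):\|[\zeta]\|_{\rm ul}\le M\phi\}$. By (7) and the embedding $H^1(Q_j)\subset L^4(Q_j)$, its values have norm at most $C\phi+C(M+1)^2\phi^2$, and its Lipschitz constant is at most $C(M+1)\phi$. For a large absolute $M$ and small $\phi_0$, it is a contraction of the ball.

The fixed point gives a solution $u=u^\varepsilon$ of (12), with
$$
\sup_j\|u\|_{H^1(Q_j)}\le C\phi .
$$
It is measurable in $\omega$, as the limit of the Picard iterates.

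### Step 2. The corrector

Let $S=\mathbb R\times(-\varepsilon,1)$ and $\|f\|_S=\|f\mathbf 1_S\|$. On $S$, define
$$
\xi(x)=\varepsilon^2\psi(x/\varepsilon)-\varepsilon\alpha x_2-\tfrac12x_2^2\,\mathbf 1_{\{x_2<0\}}.
$$
Then $\nabla^2\xi=(\nabla^2\psi-F_*)(x/\varepsilon)$. So by (8), $a(\xi,\varphi)=0$ for all $\varphi\in C_c^\infty(\Omega^\varepsilon)$. Set
$$
Z^2=\int_\varepsilon^1\!\!\int_{\mathbb R}m(x_1)\,|w(x/\varepsilon)-\alpha e_1|^2\,dx_1dx_2,\qquad \delta=\varepsilon Z+\varepsilon^{3/2}.
$$
We claim that
$$
\|\xi\|_S+\|\nabla\xi\|_S\le C\delta. \tag{13}
$$

The region $x_2>\varepsilon$ contributes exactly $\varepsilon^2Z^2$ to $\|\nabla\xi\|_S^2$. In the region $|x_2|<\varepsilon$, we have $|\nabla\xi|\le\varepsilon(|w(x/\varepsilon)|+C)$. By (9), the cell $\varepsilon Q_j$ contributes at most $C\varepsilon^4m(\varepsilon j)$, and these terms sum to at most $C\varepsilon^3$. Finally, $\xi=\varepsilon^2(\alpha-\frac12)$ on $\{x_2=-\varepsilon\}$, so integration in $x_2$ bounds $\|\xi\|_S$. This proves (13).

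### Step 3. The remainder

Extend $u^N$ to $S$ by formula (2). Then $u^N=\operatorname{curl}\Psi^N$, where
$$
\Psi^N=\gamma\big(\varepsilon\alpha x_2+\tfrac12x_2^2\big)+\mu x_2^3,\qquad \gamma=\frac{6\phi}{1+4\varepsilon\alpha},\qquad \mu=-\frac{\gamma(1+\varepsilon\alpha)}3 .
$$
Note that $|\gamma|+|\mu|\le C\phi$, $\Psi^N(1)=\phi$ and $(\Psi^N)'(1)=0$.

Fix a smooth function $\theta(x_2)$, equal to $1$ for $x_2\le1/3$ and to $0$ for $x_2\ge2/3$. Define $\chi$ on $S$ by
$$
\Psi=\Psi^N+\gamma\,\theta\xi-\mu x_2^3\,\mathbf 1_{\{x_2<0\}}+\chi, \tag{14}
$$
and extend it by zero. To see that $\chi\in W(\Omega^\varepsilon)$, write
$$
\chi=(\Psi-\Psi^0)-\gamma\varepsilon^2\theta\,\psi(\cdot/\varepsilon)+q(x_2),\qquad q=\big(\Psi^0-\Psi^N+\gamma\varepsilon\alpha\,\theta x_2\big)\mathbf 1_{(0,1)} .
$$
The first term lies in $W(\Omega^\varepsilon)$ by construction, and the second because $\psi\in W(D)$. The third does because $q\in H_0^2(0,1)$ and $m$ is integrable.

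Let $\varphi\in C_c^\infty(\Omega^\varepsilon)$. Since $\Psi^N$ is cubic, $a(\Psi^N,\varphi)=0$. Since $u^N$ is a shear flow,
$$
\int N(u^N):\nabla^2\varphi=\int(u_1^N)^2\,\partial_1\partial_2\varphi=0 .
$$
Hence (12) and (14) give
$$
a(\chi,\varphi)=\int\big(N(u)-N(u^N)\big):\nabla^2\varphi-\gamma\,a(\theta\xi,\varphi)+6\mu\int_{-\varepsilon<x_2<0}x_2\,\partial_2^2\varphi .
$$
In the middle term, subtract $a(\xi,\theta\varphi)=0$ and integrate by parts once:
$$
a(\theta\xi,\varphi)=\int(2\theta'\partial_2\xi+\theta''\xi)\,\Delta\varphi+\int\nabla\xi\cdot\nabla(2\theta'\partial_2\varphi+\theta''\varphi).
$$
Thus Proposition 3(b) applies in $\Omega^\varepsilon$, with
$$
f=\Big(|N(u)-N(u^N)|+C\phi\big(|\xi|+|\nabla\xi|+\varepsilon\mathbf 1_{\{x_2<0\}}\big)\Big)\mathbf 1_S .
$$
By (13), it gives $\|[\chi]\|\le C\|N(u)-N(u^N)\|_S+C\phi\delta$. Put $d=u-u^N$. Taking the curl of (14) and using (13) again, we obtain
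$$
\|d\|_S\le C\|N(u)-N(u^N)\|_S+C\phi\,\delta. \tag{15}
$$

### Step 4. The nonlinear term

Pointwise, $|N(u)-N(u^N)|\le C\phi|d|+|d|^2$. On each rectangle $R=(j,j+1)\times(-\varepsilon,1)$, Step 1 gives $\|d\|_{H^1(R)}\le C\phi$. Ladyzhenskaya's inequality then yields
$$
\big\||d|^2\big\|_{L^2(R)}\le C\|d\|_{H^1(R)}\|d\|_{L^2(R)}\le C\phi\,\|d\|_{L^2(R)} .
$$
Square, multiply by $m(j)$ and sum over $j$. This gives $\|N(u)-N(u^N)\|_S\le C\phi\|d\|_S$. Since $\|d\|_S$ is finite, for small $\phi_0$ this term can be absorbed in (15). Therefore
$$
\|u^\varepsilon-u^N\|_S\le C\phi\,\big(\varepsilon Z+\varepsilon^{3/2}\big). \tag{16}
$$

### Step 5. Moments

By Minkowski's inequality in $L^{r/2}(\mathbb P)$ and Proposition 6,
$$
(\mathbb EZ^r)^{2/r}\le\int_\varepsilon^1\!\!\int_{\mathbb R}m(x_1)\,\frac{C_\kappa\,r\,\varepsilon}{x_2}\,dx_1dx_2=\pi C_\kappa\,r\,\varepsilon|\ln\varepsilon| .
$$
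Since $m\ge\frac12$ on $(-1,1)$, this bound and (16) prove the estimate of Theorem 1 for $t=0$. The construction of $u^\varepsilon$ commutes with horizontal translations, so by stationarity the same estimate holds for every $t$. $\blacksquare$
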